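\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}[1]{\mathfrak{#1}}
\newcommand{\cond}[1]{\mathbf{#1}}
\newcommand{\ex}{\mathbin{::}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\pol}[2]{(#1\mid #2)}
\newcommand{\meas}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Fax}{\mathfrak{Fax}}
\newcommand{\Mul}{\mathfrak{Mul}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\vect}{\mathrm{v}}

\title{Full Completeness for Interaction Graphs with Additives}
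\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seiller's Interaction Graphs are Geometry of Interaction models of Multiplicative Additive Linear Logic (MALL), parametrised by a measure of cycles and by a pole. They are known to be sound, and their category of behaviours is known to model MALL without multiplicative units. We strengthen both results. For every measure and every pole, behaviours have a tensor unit of their own, and form a $\ast$-autonomous category with finite products. For a large class of measures, which contains the one corresponding to Girard's determinant, we construct a pole and a single interpretation of the atoms for which the model is \emph{fully complete}. On unit-free sequents, successful projects modulo observational equivalence are then in bijection with cut-free proofs modulo rule commutation. Fullness extends to the multiplicative units. We also prove that completeness always fails with the usual pole, and that no pole extends it to the additive units.
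\end{abstract}

\section{Introduction}

\paragraph{Geometry of Interaction and completeness.}
Girard's Geometry of Interaction (GoI) \cite{towards} starts from untyped objects which can be run against each other. Formulas come afterwards, as sets of objects passing a given family of tests. A soundness theorem says that a proof passes the tests of its conclusion. The converse, that every proof-like object which passes these tests is the interpretation of a proof, is \emph{full completeness} \cite{AJ}. Without it, the tests may describe a larger system than the logic one started from.

\paragraph{Interaction Graphs.}
Seiller \cite{additives} built GoI models of MALL from formal sums of weighted graphs. They depend on a map $m$, which measures cycles, and on a \emph{pole} $P$, the set of measurements that count as passing a test. His main results, proved for $P=\RR\setminus\{0\}$, are a soundness theorem and a categorical model in two layers. Conducts modulo observational equivalence form a $\ast$-autonomous category. The full subcategory of behaviours has products, but does not contain the multiplicative units of the first layer. He notes that other poles avoiding $0$ can be used, and leaves open the construction of additives for arbitrary poles.

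We keep his graphs, his execution, his measurement and his binary connectives, and we prove the following.
\begin{itemize}
\item For every $m$ and every pole $P\subsetneq\RR$, behaviours alone form a $\ast$-autonomous category with finite products, that is, a model of MALL with all four units (Theorem~\ref{thm:star}).
\item Suppose that, near $0$, the map $m$ is continuous and comparable to a power $x^\kappa$ with $\kappa\geqslant0$. This covers $m(x)=-\log(1-x)$, which corresponds to Girard's hyperfinite GoI \cite{goi5}, and the cycle count $m(x)=1$. Then a suitable countable pole makes the model fully complete for MALL without additive units (Theorem~\ref{thm:full}), and also faithful on unit-free sequents (Theorem~\ref{thm:faithful}).
\item Changing the pole is necessary: for $P=\RR\setminus\{0\}$, one unprovable unit-free sequent is true for every $m$ and every interpretation of the atoms. With additive units, completeness fails for every pole (Section~\ref{sec:limits}).
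\end{itemize}

The proof of full completeness has an algebraic half and a geometric half. We define a set $\Pi$ of polynomials and attach a generic vector to each sequent. We show that an integer vector whose product with the generic vector lies in $\Pi$ comes from a proof; the splitting of a context by a tensor appears as the factorisation of a polynomial. We then turn $\Pi$ into a pole by taking algebraically independent real numbers as indeterminates. The main work is to show that arbitrary projects in the resulting behaviours have coordinates, and that generic vectors are the coordinates of actual tests.

\paragraph{Earlier work.}
Later papers on Interaction Graphs keep the two layers \cite{exponentials,automata}. Ragot, Seiller and Tortora de Falco \cite{RST} point out that this line of work contains no completeness result, and they prove one for a different realisability model, in the multiplicative fragment. In the same fragment, Nguyen and Seiller \cite{NS} recover a correctness criterion from a single non-deterministic test, and Haghverdi \cite{Haghverdi} obtains full completeness in the presence of mix. Outside GoI, full completeness results with additives have been given for concurrent games \cite{AM}, hypercoherences \cite{BHS}, asynchronous games \cite{Mellies} and, in a polarised setting, ludics \cite{locus}. To our knowledge, ours is the first for a GoI model of MALL. It concerns one fixed interpretation of the atoms, with no uniformity or dinaturality condition.

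Several ideas come from elsewhere. Orthogonality with respect to a pole is a focused orthogonality in the sense of Hyland and Schalk \cite{HS}. Designing the pole to fit the logic, and placing a generic element in every formula, go back to phase semantics \cite{ll,Okada}. Our pole mentions neither sequents nor proofs, but its clauses are modelled on the logical rules. Indeterminates attached to $\with$ descend from Girard's boolean weights \cite{proofnets}. Glueing over vector spaces was used for multiplicative full completeness by Tan \cite{Tan} and by Schalk and Steele \cite{SS}. Our counterexample for the usual pole is a form of Berry's Gustave function, a known obstacle for additives \cite{meaning,AM,BHS}.

\paragraph{About terminology.}
We use the vocabulary of \cite{additives}. A \emph{project} can be thought of as an untyped program, a \emph{conduct} as a type, and a \emph{successful} project as a candidate proof.

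\section{Projects and Behaviours}

\subsection{Basic Definitions}

This subsection recalls material from \cite{additives}. A \emph{graph} has a finite set of vertices, its \emph{carrier}, and a countable set of directed edges weighted in $]0,1]$. It is \emph{finite} if it has finitely many edges. The weight $\omega$ of a path is the product of the weights of its edges. The \emph{execution} $F\ex G$ is the graph, on the symmetric difference of the two carriers, whose edges are the paths alternating between $F$ and $G$. Given $m:{]0,1]}\to[0,\infty]$, we let $\meas{F,G}$ be the sum of the $m(\omega(\pi))$ over the alternating cycles $\pi$ which are not proper powers, counted up to rotation.

\begin{definition}
A \emph{project} $\de a=(a,\sum_i\alpha_iA_i)$ consists of a \emph{wager} $a\in\RR\cup\{\infty\}$ and of a finite non-empty formal real combination of graphs with the same carrier, its \emph{slices}. For $\de b=(b,\sum_j\beta_jB_j)$ we put
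\[
\sca{\de a}{\de b}=a\sum_j\beta_j+b\sum_i\alpha_i+\sum_{i,j}\alpha_i\beta_j\meas{A_i,B_j},
\qquad
\de a\ex\de b=\Bigl(\sca{\de a}{\de b},\sum_{i,j}\alpha_i\beta_j\,A_i\ex B_j\Bigr).
\]
\end{definition}

Any sum or product involving $\infty$ equals $\infty$. Projects are added and scaled formally, and both operations above are bilinear. Identical slices may be merged, which changes no measurement, but a slice with coefficient $0$ is never erased. Execution is commutative. When no vertex lies in all three carriers, associativity and the \emph{trefoil property} \cite[Sections 2 and 3]{additives} give
\begin{equation}\label{eq:trefoil}
(\de f\ex\de g)\ex\de h=\de f\ex(\de g\ex\de h),\qquad
\sca{\de f\ex\de g}{\de h}=\sca{\de f}{\de g\ex\de h}.
\end{equation}
We use these equations without further mention.

A project is \emph{wager-free} if its wager is $0$. A graph is regarded as a wager-free project, and $\de 0$ denotes a graph without edges. Adding a multiple of $\de 0$ is called \emph{padding}. For disjoint carriers, $\de a\ex\de b$ is written $\de a\otimes\de b$, and carriers are renamed whenever they need to be disjoint. We write $\de a\up=\de a\otimes\de 0$ for the extension of $\de a$ to a larger carrier. We write $\de e|_V$ for the restriction of $\de e$ to $V$, that is, its execution with the graph $\de 0$ on the remaining vertices. The graph $\Fax$ joins each vertex of a carrier to a copy of it by an edge of weight $1$ in each direction, so that $\sca{\Fax}{\de a\otimes\de a'}=\sca{\de a}{\de a'}$.

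\begin{definition}
A \emph{pole} is a proper subset $P$ of $\RR$. Two projects with the same carrier are \emph{orthogonal} if $\sca{\de a}{\de b}\in P$. A \emph{conduct} is a set $\cond A=\cond A^{\perp\perp}$ of projects on a given carrier, and a set $E$ \emph{generates} the conduct $E^{\perp\perp}$. Elements $\de a,\de b$ of $\cond A$ are \emph{observationally equivalent}, written $\de a\cong\de b$, if $\sca{\de a}{\de a'}=\sca{\de b}{\de a'}$ for all $\de a'\in\cond A^\perp$. A \emph{behaviour} is a conduct $\cond A$ such that $\cond A$ and $\cond A^\perp$ are closed under padding. It is \emph{proper} if both are non-empty.
\end{definition}

The conduct $\cond A\otimes\cond B$ is generated by the projects $\de a\otimes\de b$, and $\cond A\oplus\cond B$ by the projects $\de a\up$ and $\de b\up$, where $\de a\in\cond A$ and $\de b\in\cond B$. The connectives $\parr$ and $\with$ are their duals. By \eqref{eq:trefoil},
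\begin{align*}
\cond A\multimap\cond B&=(\cond A\otimes\cond B^\perp)^\perp=\{\de f\mid \de f\ex\de a\in\cond B\text{ for all }\de a\in\cond A\},\\
\cond A\with\cond B&=\{\de e\mid \de e|_A\in\cond A\text{ and }\de e|_B\in\cond B\},
\end{align*}
where $\de e|_A$ is the restriction to the carrier of $\cond A$. For the same reason, $\cond A\otimes\cond B$ is generated by the tensor products of generators of $\cond A$ and of $\cond B$.

Conducts form a category $\cond{Cond}$, whose morphisms are the equivalence classes in $\cond A\multimap\cond B$, with execution as composition and $\Fax$ as identity. It is $\ast$-autonomous, and its unit is generated by the graph with no vertices \cite[Section 5]{additives}. This rests on \eqref{eq:trefoil} and does not depend on the pole \cite[Section 7.8]{additives}. We let $\cond{Behav}$ be the full subcategory of behaviours.

\subsection{Some Properties}

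The only property of a general pole that we need is that it contains no line:
\begin{equation}\label{eq:line}
\text{if $\alpha+\lambda\beta\in P$ for every $\lambda\in\RR$, then $\beta=0$.}
\end{equation}
The next two lemmas adapt arguments given in \cite[Section 4]{additives} for $P=\RR\setminus\{0\}$.

\begin{lemma}\label{lem:linear}
Let $E$ be a set of projects and let $\de a\in E^\perp$.
\begin{enumerate}
\item If $\sca{\de n}{\de e}=0$ for all $\de e\in E$, then the same holds for all $\de e\in E^{\perp\perp}$.
\item If $\sca{\de b}{\de e}=\sca{\de a}{\de e}$ for all $\de e\in E$, then $\de b\cong\de a$ in $E^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point, $\de a+\lambda\de n\in E^\perp$ for all $\lambda$, and \eqref{eq:line} applies. For the second, take $\de n=\de a-\de b$.
\end{proof}

We call a conduct \emph{full} if it contains every project on its carrier. A conduct containing a project of infinite wager is full. The empty and the full conduct are behaviours, orthogonal to each other.

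\begin{lemma}\label{lem:behav}
The elements of a behaviour which is not full are wager-free. A non-empty set of wager-free projects which is closed under padding generates a behaviour. Behaviours are closed under the four binary connectives.
\end{lemma}

\begin{proof}
If $b$ is the wager of $\de b$, then $\sca{\de a+\lambda\de 0}{\de b}=\sca{\de a}{\de b}+\lambda b$. So the orthogonal of a set of wager-free projects is closed under padding. By \eqref{eq:line}, the orthogonal of a non-empty set closed under padding consists of wager-free projects. This proves the first two claims, and shows that $E$ generates a behaviour whenever the elements of $E$ and of $E^\perp$ are wager-free.

The conduct $\cond A\oplus\cond B$ is empty if both summands are, and full if one of them is. Otherwise the second claim applies to its generators. The conduct $\cond A\otimes\cond B$ is empty or full unless both factors are proper. In that case its generators are wager-free. If $\de e$ is orthogonal to them and $\de a\in\cond A$, then $\de e\ex(\de a+\lambda\de 0)\in\cond B^\perp$ is wager-free for all $\lambda$, so $\de e$ is wager-free. The other connectives follow by duality.
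\end{proof}

\section{Denotational Semantics}

In this section $m$ and $P$ are arbitrary.

\subsection{Products and Coproducts}

\begin{proposition}\label{prop:coprod}
In $\cond{Behav}$, an empty behaviour is initial and $\cond A\oplus\cond B$ is a coproduct. If $\cond A,\cond B,\cond C$ are proper, the copairing of $\de f\in\cond A\multimap\cond C$ and $\de g\in\cond B\multimap\cond C$ is $\de f\up+\de g\up$.
\end{proposition}

\begin{proof}
If $\cond A$ is empty then $\cond A\multimap\cond C$ is full, and has a single equivalence class. For the coproduct, take the injections $\Fax\up$. Given $\de f$ and $\de g$, we need a project $\de h$ such that
\[
\sca{\de h}{\de a\up\otimes\de c'}=\sca{\de f}{\de a\otimes\de c'},\qquad
\sca{\de h}{\de b\up\otimes\de c'}=\sca{\de g}{\de b\otimes\de c'}
\]
for $\de a\in\cond A$, $\de b\in\cond B$, $\de c'\in\cond C^\perp$. The tests on the left generate $(\cond A\oplus\cond B)\otimes\cond C^\perp$. Hence any such $\de h$ is a morphism, and it is unique up to equivalence by Lemma~\ref{lem:linear}.

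If $\cond B$ or $\cond C^\perp$ is empty, take $\de h=\de f\up$. If $\cond A$ is empty, take $\de h=\de g\up$. Otherwise $\cond A$ and $\cond B$ are proper, because $\de f\ex\de c'\in\cond A^\perp$ and $\de g\ex\de c'\in\cond B^\perp$. Then
\[
\sca{\de g\up}{\de a\up\otimes\de c'}=\sca{(\de g\ex\de c')\up}{\de a\up}=0,
\]
since the last two projects are wager-free and have their edges on disjoint sets of vertices. The symmetric equation holds for $\de f$, so $\de h=\de f\up+\de g\up$ works.
\end{proof}

\subsection{A Unit for Behaviours}

The unit of $\cond{Cond}$ has an empty carrier. That of $\cond{Behav}$ will have one vertex $\ast$. Let $[w]$ be the graph on $\{\ast\}$ with a single loop, of weight $w$, and let $\cond I$ be the behaviour generated by the projects $[1]+\lambda\de 0$.

\begin{proposition}\label{prop:unit}
For every behaviour $\cond A$, the morphism $\eta_{\cond A}=[1]\otimes\Fax$ from $\cond A$ to $\cond I\otimes\cond A$ is an isomorphism.
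\end{proposition}

\begin{proof}
Let $\phi_1,\dots,\phi_N$ be the edges of $\Fax$. Let $F_k$ be the subgraph with edges $\phi_k,\dots,\phi_N$, so that $F_1=\Fax$ and $F_{N+1}=\de 0$. Let $F_k^\ast$ be obtained from $F_k$ by replacing $\phi_k$ with a path through $\ast$ made of two edges of weight $1$. Put
\[
\de r=\de 0+\sum_{k=1}^N(F_k^\ast-F_{k+1}\up).
\]
Let $\de a\in\cond A$ and $\de a'\in\cond A^\perp$. If such projects exist, they are wager-free. The numbers $\alpha_k=\sca{F_k}{\de a\otimes\de a'}$ are finite, because $\alpha_1=\sca{\de a}{\de a'}$ is finite, $F_k$ is a subgraph of $F_1$, and $m\geqslant0$. Moreover $\alpha_{N+1}=0$. Now $F_k^\ast\ex[1]=F_k$, whereas $F_k^\ast\ex\de 0$, $F_{k+1}\up\ex[1]$ and $F_{k+1}\up\ex\de 0$ all equal $F_{k+1}$. Therefore
\begin{equation}\label{eq:telescope}
\sca{\de r}{([1]+\lambda\de 0)\otimes\de a\otimes\de a'}=\sum_{k=1}^N(\alpha_k-\alpha_{k+1})=\sca{\de a}{\de a'}.
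\end{equation}
So $\de r\in(\cond I\otimes\cond A)\multimap\cond A$, and $\de r\circ\eta_{\cond A}$ is the identity by Lemma~\ref{lem:linear}.

Conversely, let $\de e\in(\cond I\otimes\cond A)^\perp$, so that $\de e\ex[1]\in\cond A^\perp$. By \eqref{eq:telescope}, the measurement of $\eta_{\cond A}\circ\de r$ against $([1]+\lambda\de 0)\otimes\de a\otimes\de e$ is $\sca{[1]\otimes\de a}{\de e}$. That of the identity is $\sca{([1]+\lambda\de 0)\otimes\de a}{\de e}$, which does not depend on $\lambda$ by \eqref{eq:line}. Lemma~\ref{lem:linear} applies again.
\end{proof}

\begin{theorem}\label{thm:star}
For every map $m$ and every pole, $\cond{Behav}$ is a $\ast$-autonomous category with unit $\cond I$, and it has finite products and coproducts.
\end{theorem}

\begin{proof}
It is a full subcategory of $\cond{Cond}$ closed under $\otimes$ and $(\cdot)^\perp$. It thus inherits the coherent associativity and symmetry, the duality, and the natural bijections $\mathrm{Hom}(\cond A\otimes\cond B,\cond C^\perp)\simeq\mathrm{Hom}(\cond A,(\cond B\otimes\cond C)^\perp)$. The project $[1]$ is a morphism from the unit of $\cond{Cond}$ to $\cond I$, and $\eta_{\cond A}$ is its tensor product with the identity of $\cond A$. Hence $\eta$ is natural and satisfies the coherence equations of a unit. It is invertible by Proposition~\ref{prop:unit}. Coproducts are given by Proposition~\ref{prop:coprod}, and products by duality.
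\end{proof}

\section{Polynomials and Proofs}\label{sec:poly}

This section does not involve graphs. Until Section~\ref{sec:limits}, formulas are built from countably many literals $X,X^\perp$ and the units $1,\bot$ by means of $\otimes,\parr,\oplus,\with$. Proofs are those of the usual one-sided sequent calculus, with atomic axioms and without mix. A sequent is treated as the $\parr$ of its formulas.

\subsection{Generic Vectors}

The \emph{web} $|A|$ of a formula is $\{0,1\}$ for a literal and a singleton for a unit. It is $|B|\times|C|$ for $B\otimes C$ and $B\parr C$, and $|B|\sqcup|C|$ for $B\oplus C$ and $B\with C$. A proof $\pi$ of $\vdash\Gamma$ has its standard interpretation as a vector $\vect(\pi)\in\NN^{|\Gamma|}$. An axiom gives the identity matrix, and the rule for $1$ gives the scalar $1$. The rules for $\parr$ and $\bot$ change nothing. The rules $\otimes$, $\oplus$, $\with$ and cut act by tensor product, extension by zero, concatenation and contraction, respectively.

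We fix a countable set $\Var$ of indeterminates, partitioned into \emph{blocks}. There are infinitely many blocks of each of the following sorts:
\begin{itemize}
\item for each variable $X$, blocks $x=(x_0,x_1)$ of sort $X$ and blocks $y=(y_0,y_1)$ of sort $X^\perp$;
\item blocks $q=(q_0,q_1)$, blocks $p=(p_0,p_1)$, and blocks $t=(t_{ij})_{i,j\in\{0,1\}}$.
\end{itemize}
The notation $x\cdot y=x_0y_0+x_1y_1$ always refers to blocks of dual sorts.

\begin{definition}\label{def:Pi}
Let $\Pi\subset\NN[\Var]$ be the smallest set which contains every $x\cdot y$ and which, together with $f,f_0,f_1,g_0,g_1$, contains
\[
(q_0+q_1)f,\qquad p_0f_0+p_1f_1,\qquad \sum_{i,j}t_{ij}f_ig_j
\]
for all blocks $q,p,t$. There is no freshness condition on blocks.
\end{definition}

Three facts follow by induction. An element of $\Pi$ is non-zero, and each of its monomials contains an indeterminate from a block $x$. It depends on a block $q$ only through $q_0+q_1$. Finally, $\Pi$ is closed under the substitution of $(1,0)$ or $(0,1)$ for a block $p$ or $q$.

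\begin{definition}
The \emph{generic vectors} $\xi_A\in\NN[\Var]^{|A|}$ of a formula $A$ are defined as follows, no block being introduced twice:
\begin{gather*}
\xi_X=y,\qquad \xi_{X^\perp}=x,\qquad \xi_1=x\cdot y,\qquad \xi_\bot=q_0+q_1,\\
\xi_{B\parr C}=\xi_B\otimes\xi_C,\qquad \xi_{B\oplus C}=(\xi_B,\xi_C),\qquad
\xi_{B\with C}=(p_0\xi_B,p_1\xi_C),\\
\xi_{B\otimes C}=\sum_{i,j}t_{ij}\,\xi_B^i\otimes\xi_C^j .
\end{gather*}
In the first two cases $y$ has sort $X^\perp$ and $x$ has sort $X$. In the last one, $\xi_B^0,\xi_B^1$ are generic vectors of $B$, and $\xi_C^0,\xi_C^1$ are generic vectors of $C$. We call $t$ the \emph{head} of $\xi_{B\otimes C}$.
\end{definition}

By induction, generic vectors have the following property.
\begin{itemize}
\item[(G)] Each coordinate is a non-empty sum of distinct, non-constant, square-free monomials, and no monomial occurs in two coordinates.
\end{itemize}

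\subsection{Sequentialisation}

\begin{theorem}\label{thm:seq}
Let $\xi$ be a generic vector of $\Gamma$ and let $\Theta\in\NN^{|\Gamma|}$. If $\Theta\cdot\xi\in\Pi$, then $\Theta=\vect(\pi)$ for a cut-free proof $\pi$ of $\vdash\Gamma$.
\end{theorem}

\begin{proof}
We argue by induction on the size of $\Gamma$, which is not empty since $\Pi$ contains no constant. Put $F=\Theta\cdot\xi$.

If $\Gamma$ contains $B\parr C$, replace it by $B,C$; the polynomial is unchanged. If $\Gamma$ contains $\bot$, substitute $(1,0)$ for its block. If $\Gamma$ contains $B\with C$, substitute $(1,0)$, and separately $(0,1)$, for its block $p$. If $\Gamma$ contains $B\oplus C$ and $\Theta$ vanishes on one summand, delete that summand. In each case the induction hypothesis provides the premises of the corresponding rule.

We may thus assume that every formula of $\Gamma$ is a literal, the unit $1$, a tensor, or a sum on neither summand of which $\Theta$ vanishes. Call a block \emph{ubiquitous} if it meets every monomial of $F$. A block used in a sum is not ubiquitous, as it is absent from the monomials coming from the other summand. In a tensor $B\otimes C$ with head $t$, a block of $\xi_B^i$ is absent from the monomials containing $t_{1-i,0}$, and similarly for $C$. So the only ubiquitous blocks are those of the literals and units in $\Gamma$, and the heads of the tensors in $\Gamma$.

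Consider the last clause in a derivation of $F\in\Pi$. The blocks it introduces are ubiquitous, which excludes the clauses for $q$ and $p$.

Suppose that $F=x\cdot y$. Every formula of $\Gamma$ contributes an indeterminate to every monomial. A tensor would contribute its head, and a sum would contribute a block which is not ubiquitous. Hence either $\Gamma=X^\perp,X$ and $\Theta$ is the identity matrix, or $\Gamma=1$ and $\Theta=1$. Both are interpretations of proofs.

Suppose finally that $F=\sum t_{ij}f_ig_j$ with $f_i,g_j\in\Pi$. Then $\Gamma=B\otimes C,\Delta$, where $t$ is the head of $\xi_{B\otimes C}$. Each monomial of $F$ has exactly one factor from $t$ and there are no cancellations, so $t$ occurs in no $f_i$ or $g_j$. Consequently
\[
f_ig_j=\Theta\cdot(\xi_B^i\otimes\xi_C^j\otimes\xi_\Delta)\qquad(i,j\in\{0,1\}).
\]
The equation for $f_0g_1$ shows that no indeterminate of $\xi_C^0$ occurs in $f_0$. The equation for $f_1g_0$ shows that no indeterminate of $\xi_B^0$ occurs in $g_0$.

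The monomials of $H=f_0g_0$ are square-free, so each indeterminate of $H$ occurs in exactly one of the two factors. Say that two indeterminates of $H$ \emph{exclude} each other if no monomial of $H$ contains both. They then occur in the same factor. For each formula $D$ of $\Delta$, the indeterminates of $\xi_D$ which occur in $H$ form a non-empty set, and this set is connected for the relation of exclusion:
\begin{itemize}
\item for a literal there are at most two of them, and they exclude each other;
\item for the unit $1$, each of $x_0,y_0$ excludes each of $x_1,y_1$;
\item for a sum both summands contribute, and indeterminates from different summands exclude each other;
\item for a tensor the four indeterminates of the head occur and exclude each other, and every other indeterminate excludes one of them.
\end{itemize}
We can therefore write $\Delta=\Delta',\Delta''$ so that $f_0$ only involves indeterminates of $\xi'=\xi_B^0\otimes\xi_{\Delta'}$, and $g_0$ only those of $\xi''=\xi_C^0\otimes\xi_{\Delta''}$. In the identity $f_0g_0=\Theta\cdot(\xi'\otimes\xi'')$, take the coefficient of one monomial of $g_0$. This expresses $f_0$ as $\Theta'\cdot\xi'$ for a rational vector $\Theta'$. By (G) the entries of $\Theta'$ are coefficients of $f_0$, so they lie in $\NN$. Likewise $g_0=\Theta''\cdot\xi''$, and (G) gives $\Theta=\Theta'\otimes\Theta''$. The induction hypothesis yields proofs of $\vdash B,\Delta'$ and $\vdash C,\Delta''$ with vectors $\Theta'$ and $\Theta''$, and we conclude with a $\otimes$ rule.
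\end{proof}

\section{The Generic Pole}\label{sec:pole}

\begin{definition}
The map $m$ is \emph{regular} if there is $\kappa\geqslant0$ such that, on some interval $]0,\delta]$, $m$ is continuous and $m(x)/x^\kappa$ lies between two positive real constants.
\end{definition}

Every $m$ which is given near $0$ by a non-zero convergent power series is regular. In this section and the next we fix a regular $m$, and we take $\delta$ rational with $\delta<1$.

\subsection{Graphs on One Vertex}

A \emph{bouquet} is a graph with one vertex, considered up to isomorphism. The product $GH$ of two bouquets has one loop for each pair of loops, weighted by the product of the two weights. It is associative and commutative, with unit $[1]$. It is computed by execution. Indeed, let $\Mul$ be the directed cycle on three vertices with all weights $1$; placing $G$ and $H$ on two of the vertices, we get $\Mul\ex(G\otimes H)=GH$. For one-vertex projects we put $\de u\de v=\Mul\ex(\de u\otimes\de v)$.

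Let $\tilde m(G)=\meas{G,[1]}$. This is a sum over the primitive cyclic words in the loops of $G$, and $\meas{G,H}=\tilde m(GH)$. Hence $\sca{\de u\de v}{\de w}=\sca{\de u}{\de v\de w}$ for wager-free one-vertex projects.

Let $\|G\|$ be the sum of the $\kappa$-th powers of the weights of $G$, so that $\|GH\|=\|G\|\,\|H\|$ for non-empty $G,H$. We call $G$ \emph{small} if its weights are at most $\delta$ and $\|G\|\leqslant\delta^\kappa$. Small bouquets are closed under products. So is the countable set $\mathcal G$ of small, finite, non-empty bouquets with rational weights.

\begin{lemma}\label{lem:bouquet}
\leavevmode
\begin{enumerate}
\item If $G\in\mathcal G$, then $0<\tilde m(G)<\infty$.
\item If $\tilde m(H[\delta])<\infty$, then $H[\delta^2]$ is small.
\item For each non-empty small $G$ there is a sequence $(G_k)$ in $\mathcal G$ such that $\tilde m(HG_k)\to\tilde m(HG)<\infty$ whenever $\tilde m(H[\delta])<\infty$.
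\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a bouquet with weights at most $\delta$. Then $\tilde m(G)$ is within constant factors of $N(G)=\sum_\pi\omega(\pi)^\kappa$, where $\pi$ ranges over primitive cyclic words. If $\kappa=0$, then $N(G)$ is finite exactly when $G$ has at most one loop, that is, when $\|G\|\leqslant1$. If $\kappa>0$, writing each word as a power of a primitive word gives
\[
\sum_{n\geqslant1}\frac{\|G\|^n}{n}=\sum_\pi-\log(1-\omega(\pi)^\kappa).
\]
As $\omega(\pi)\leqslant\delta<1$, it follows that $N(G)$ is finite exactly when $\|G\|<1$. The first two points follow.

For the third, $\|HG\|\leqslant\|H[\delta]\|$, so $N(HG)$ is finite. Let $G_k$ consist of the first $k$ loops of $G$ (all of them if there are fewer), each weight $w$ being replaced by a rational number between $(1-2^{-k})w$ and $w$. By continuity of $m$, the sum $\tilde m(HG_k)$ converges termwise to $\tilde m(HG)$. It is dominated termwise by a constant multiple of $N(HG)$.
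\end{proof}

\subsection{The Pole}

Let $\KK\subset\RR$ be the field generated by the finite values $\meas{F,G}$, where $F$ and $G$ are finite graphs with rational weights. It is countable. We may therefore identify $\Var$ with a set of real numbers which is algebraically independent over $\KK$. Put $R=\mathbb Q[\Var]$ and $L=\mathbb Q(\Var)$. Let $R_+$ be the ideal of $R$ generated by the indeterminates of the blocks $x$, so that $\Pi\subset R_+$.

We assign a bouquet $w(v)$ to each indeterminate $v$. For the blocks $q$, we put $w(q_0)=[1]$ and choose $w(q_1)\in\mathcal G$ in such a way that each element of $\mathcal G$ is chosen infinitely often. For all other indeterminates, $w(v)=[\delta^2]$. We extend $w$ multiplicatively to monomials. A polynomial $f=\sum_\mu f_\mu\mu\in R$ then defines the wager-free one-vertex project
\[
\ul f=\sum_{\mu\,:\,f_\mu\neq0}(f_\mu\mu)\,w(\mu),
\]
in which the coefficient $f_\mu\mu$ is read as a real number; we put $\ul 0=\de 0$. If $f$ and $g$ have non-negative coefficients and are non-zero, then $\ul f\,\ul g=\ul{fg}$. For $f\in R_+$ let
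\[
M(f)=\sca{\ul f}{[1]}=\sum_\mu f_\mu\,\tilde m(w(\mu))\,\mu\ \in\KK[\Var].
\]
By Lemma~\ref{lem:bouquet}, the additive map $M$ multiplies each monomial by a non-zero element of $\KK$. So $M(f)$ has the same monomials as $f$, and $M$ is injective.

\begin{definition}
The \emph{generic pole} is $P=M(\Pi)$. For orthogonal projects $\de a,\de b$, we let $\pol{\de a}{\de b}$ be the element of $\Pi$ whose image under $M$ is $\sca{\de a}{\de b}$.
\end{definition}

Let $\mathcal Z$ be the multiplicative monoid generated by the polynomials $q_0+q_1$. Let $\cond U$ be the behaviour generated by the projects $\ul\zeta+\lambda\de 0$ with $\zeta\in\mathcal Z$, and let $\cond J=\cond U^\perp$. Both are proper: $\cond U$ contains $\ul 1=[1]$, and $\cond J$ contains $\ul f$ for every $f\in\Pi$. For $\de u\in\cond J$ we put $\hat{\de u}=\pol{\de u}{[1]}\in\Pi$.

An element of $\cond J$ may have infinite slices and arbitrary real weights. The next lemma says that it nevertheless acts like the polynomial $\hat{\de u}$.

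\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\de u\in\cond J$. For every small bouquet $G$ we have $\sca{\de u}{G}=\sca{\ul{\hat{\de u}}}{G}\neq\infty$. For every $r\in R$ we have $\sca{\de u}{\ul r}=M(r\hat{\de u})$.
\end{lemma}

\begin{proof}
First let $G\in\mathcal G$, and put $\alpha=\sca{\de u}{[1]}$ and $\beta=\sca{\de u}{G}$. For each block $q$ with $w(q_1)=G$, we have $q_0\alpha+q_1\beta=M(F)$, where $F=\pol{\de u}{\ul{q_0+q_1}}$. As $\alpha\in P$, this shows that $\alpha,\beta\in\KK(\Var)$. There are infinitely many such blocks, so we can choose one on which $\alpha$ and $\beta$ do not depend. Then $M(F)$ is homogeneous of degree one in $q$, and so is $F$. Since $F\in\Pi$ depends on $q$ only through $q_0+q_1$, we get $F=(q_0+q_1)f$ with $f\in R_+$ independent of $q$. Thus
\[
q_0\alpha+q_1\beta=q_0M(f)+q_1\sca{\ul f}{G}.
\]
The coefficients of $q_0$ give $f=\hat{\de u}$, and those of $q_1$ then give the first claim for $G$.

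In particular, taking $G=[\delta]$, every slice $H$ of $\de u$ or of $\ul{\hat{\de u}}$ satisfies $\tilde m(H[\delta])<\infty$. Lemma~\ref{lem:bouquet}(3) extends the claim to all non-empty small bouquets, and for the empty one both sides vanish. The second claim follows by linearity, since $w(\mu)\in\mathcal G\cup\{[1]\}$ for every monomial $\mu$.
\end{proof}

\begin{corollary}\label{cor:closure}
If $\de u,\de u_i,\de v_j\in\cond J$, then the projects
\[
\ul{(q_0+q_1)}\,\de u,\qquad \ul{p_0}\,\de u_0+\ul{p_1}\,\de u_1,\qquad \sum_{i,j}\ul{t_{ij}}\,\de u_i\de v_j
\]
belong to $\cond J$. Their polynomials are $(q_0+q_1)\hat{\de u}$, $\,p_0\hat{\de u}_0+p_1\hat{\de u}_1$ and $\sum t_{ij}\hat{\de u}_i\hat{\de v}_j$.
\end{corollary}

\begin{proof}
Each of these projects is wager-free, and the announced polynomial $f$ lies in $\Pi$. It suffices to show that the measurement against $\ul\zeta$ is $M(\zeta f)$ for all $\zeta\in\mathcal Z$. For the first two projects this follows directly from Lemma~\ref{lem:rigid}. For the third, let $\mu$ be a monomial of $t_{ij}\zeta$. Since $w(t_{ij})=[\delta^2]$, Lemma~\ref{lem:bouquet}(2) shows that all slices of $\de v_j\ul\mu$ are small. Using Lemma~\ref{lem:rigid} twice,
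\[
\sca{\de u_i\de v_j}{\ul\mu}=\sca{\de u_i}{\de v_j\ul\mu}=\sca{\ul{\hat{\de u}_i}}{\de v_j\ul\mu}
=\sca{\de v_j}{\ul{\mu\hat{\de u}_i}}=M(\mu\hat{\de u}_i\hat{\de v}_j).\qedhere
\]
\end{proof}

\subsection{Formulas and Tests}

\begin{definition}\label{def:interp}
For a block $x$ and $\zeta\in\mathcal Z$, let $\ul{\zeta x}$ be the project on $\{0,1\}$ obtained by adding $\ul{\zeta x_0}$, placed at vertex $0$, and $\ul{\zeta x_1}$, placed at vertex $1$. A variable $X$ is interpreted by the behaviour $\cond X$ generated by the $\ul{\zeta x}+\lambda\de 0$, with $x$ of sort $X$. The units $1$ and $\bot$ are interpreted by $\cond U$ and $\cond J$. The interpretation $\cond A$ of a formula $A$ is then defined through the connectives, on disjoint copies of the carriers.
\end{definition}

We call $X$, $1$, $B\otimes C$ and $B\oplus C$ \emph{positive}. Their interpretations were defined by generating sets, whose elements we call \emph{generators}. We now realise generic vectors by tests.

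\begin{lemma}\label{lem:probe}
For every formula $A$, the behaviour $\cond A$ is proper. For every generic vector $\xi$ of $A$, the following equations define a project $\de h_\xi\in\cond A\multimap\cond J$:
\begin{align*}
&\text{literals:}&\de h_\xi\ex\de e&=\ul{\xi_0}\;\de e|_0+\ul{\xi_1}\;\de e|_1,\\
&\text{units:}&\de h_\xi\ex\de e&=\ul\xi\;\de e,\\
&B\parr C:&\de h_\xi&=\de h_{\xi_B}\otimes(\de h_{\xi_C}\ex[1]),\\
&B\oplus C:&\de h_\xi&=\de h_{\xi_B}\up+\de h_{\xi_C}\up,\\
&B\with C:&\de h_\xi\ex\de e&=\ul{p_0}\,(\de h_{\xi_B}\ex\de e|_B)+\ul{p_1}\,(\de h_{\xi_C}\ex\de e|_C),\\
&B\otimes C:&\de h_\xi\ex(\de b\otimes\de c)&=\textstyle\sum_{i,j}\ul{t_{ij}}\,(\de h_{\xi_B^i}\ex\de b)(\de h_{\xi_C^j}\ex\de c).
\end{align*}
The test $\de t_\xi=\de h_\xi\ex[1]\in\cond A^\perp$ has finite slices with rational weights, and its coefficients are integer polynomials in the indeterminates of $\xi$.
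\end{lemma}

\begin{proof}
When an equation has an argument, its right-hand side is a sum of terms obtained from that argument by executions with fixed projects, namely $\de 0$, $\Mul$, projects $\ul f$, and projects $\de h$ already defined. We obtain $\de h_\xi$ by executing these fixed projects with each other first, and summing. In these executions no cycle appears, and a path uses each edge of a copy of $\Mul$ at most once. By induction, the slices of $\de h_\xi$ are finite, have rational weights, and have no loop at the vertex of $\cond J$. Hence the slices of $\de t_\xi$ are finite as well. The claim about coefficients is clear.

We prove membership and properness by induction on the size of $A$. For $A=X$ and $A=1$, the project $\de h_\xi$ sends a generator to a padding of some $\ul{\zeta\,(x\cdot y)}$, which lies in $\cond J$. For $A=X^\perp$, executing $\de h_x$ with $\ul\zeta+\lambda\de 0$ gives a padding of $\ul{\zeta x}$. So $\de h_x$ lies in $\cond U\multimap\cond X=\cond X^\perp\multimap\cond J$. For $B\parr C$ and $\de k\in\cond U$, we have $\de h_\xi\ex\de k=(\de h_{\xi_B}\ex\de k)\otimes\de t_{\xi_C}\in\cond B^\perp\otimes\cond C^\perp$. The case of $\oplus$ is Proposition~\ref{prop:coprod}, and those of $\bot$, $\with$ and $\otimes$ follow from Corollary~\ref{cor:closure}. Finally, the tests obtained for $A$ and for $A^\perp$ show that $\cond A^\perp$ and $\cond A$ are non-empty.
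\end{proof}

To do linear algebra over $R$, we need to multiply a project by a polynomial.

\begin{lemma}\label{lem:scalar}
For every formula $A$ there is a project $\de r_A\in(\cond U\otimes\cond A\otimes\cond A^\perp)^\perp$ such that
\[
\sca{\de r_A}{[1]\otimes\de a\otimes\de a'}=\sca{\de a}{\de a'}\qquad(\de a\in\cond A,\ \de a'\in\cond A^\perp).
\]
It is a sum of graphs of partial injections with all weights $1$. For $r\in R$, the project $r\star\de a=\de r_A\ex(\ul r\otimes\de a)$ satisfies
\begin{equation}\label{eq:action}
\sca{r\star\de a}{\de a'}=M\bigl(r\,\pol{\de a}{\de a'}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The requirements on $\de r_A$ are symmetric in $A$ and $A^\perp$, so we may assume that $A$ is positive. By Lemma~\ref{lem:linear}, it is enough to check them when the arguments in $\cond U$ and in $\cond A$ are generators.

Let $\de r_1=\Mul$, and let $\de r_X$ be the sum of two copies of $\Mul$, one acting on each vertex of $\cond X$. These projects send pairs of generators to generators, and they send $[1]\otimes\de e$ to a padding of the generator $\de e$.

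Let $\de r_{B\otimes C}=\de r_B\otimes\Fax$. Its measurement against $\de k\otimes(\de b\otimes\de c)\otimes\de a'$ is $\sca{\de r_B}{\de k\otimes\de b\otimes(\de a'\ex\de c)}$, and the induction hypothesis applies. Let $\de r_{B\oplus C}=\de r_B\up+\de r_C\up$. Its measurement against $\de k\otimes\de b\up\otimes\de a'$ is
\[
\sca{\de r_B}{\de k\otimes\de b\otimes\de a'|_B}+\sca{(\de r_C\ex(\de k\otimes\de a'|_C))\up}{\de b\up}.
\]
The second term vanishes as in Proposition~\ref{prop:coprod}, because $\de r_C\ex(\de k\otimes\de a'|_C)\in\cond C^\perp$ is wager-free. The induction hypothesis applies to the first term. Generators $\de c\up$ are treated in the same way.

Lastly, $\de u=\de r_A\ex(\de a\otimes\de a')$ lies in $\cond J$ and $\hat{\de u}=\pol{\de a}{\de a'}$. So \eqref{eq:action} follows from Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Coordinates}

The generic vectors of $A$ span $L^{|A|}$. Indeed, given a non-zero $v\in L^{|A|}$, choose $\xi$ avoiding the indeterminates on which $v$ depends; then $v\cdot\xi\neq0$ by (G).

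\begin{proposition}\label{prop:coord}
There are maps $\sigma:\cond A\to L^{|A|}$, one for each formula $A$, such that:
\begin{enumerate}
\item[(a)] $\pol{\de a}{\de a'}=\sigma(\de a)\cdot\sigma(\de a')$ for $\de a\in\cond A$ and $\de a'\in\cond A^\perp$;
\item[(b)] $\sigma(\de t_\xi)=\xi$ for every generic vector $\xi$;
\item[(c)] on generators, $\sigma(\ul\zeta+\lambda\de 0)=\zeta$, $\ \sigma(\ul{\zeta x}+\lambda\de 0)=\zeta x$, $\ \sigma(\de b\otimes\de c)=\sigma(\de b)\otimes\sigma(\de c)$, $\ \sigma(\de b\up)=(\sigma(\de b),0)$ and $\sigma(\de c\up)=(0,\sigma(\de c))$.
\end{enumerate}
In particular the image of each $\sigma$ spans $L^{|A|}$, and $\de a\cong\de b$ if and only if $\sigma(\de a)=\sigma(\de b)$.
\end{proposition}

\begin{proof}
We treat a positive formula $A$ and its negation together, by induction. For a generator $\de e$ of $\cond A$, presented in one of the forms in (c), let $s(\de e)$ be the vector prescribed there. These vectors span $L^{|A|}$.

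\emph{Step 1: definition on $\cond A^\perp$.} We show that for each $\de a'\in\cond A^\perp$ there is a vector $\sigma(\de a')$, necessarily unique, with $\pol{\de e}{\de a'}=s(\de e)\cdot\sigma(\de a')$ for all generators $\de e$.

For $A=1$ this is Lemma~\ref{lem:rigid}. For $A=B\oplus C$, take $\sigma(\de a')=(\sigma(\de a'|_B),\sigma(\de a'|_C))$. For $A=B\otimes C$, we have
\[
\pol{\de b\otimes\de c}{\de a'}=\sigma(\de b)\cdot\sigma(\de a'\ex\de c)=\sigma(\de c)\cdot\sigma(\de a'\ex\de b).
\]
This is linear in $\sigma(\de b)$ for fixed $\de c$, and in $\sigma(\de c)$ for fixed $\de b$. Expanding in bases chosen from $\sigma(\cond B)$ and $\sigma(\cond C)$ shows that it is a bilinear form in $\sigma(\de b),\sigma(\de c)$.

For $A=X$, we must show that a relation $\sum_kr_ks(\de e_k)=0$ implies $\sum_kr_k\pol{\de e_k}{\de a'}=0$. Clearing denominators, assume $r_k\in R$. In the wager-free project $\de n=\sum_kr_k\star\de e_k$, each non-empty slice is a bouquet placed at one of the two vertices, and its total coefficient is $0$ because of the relation. The measurement $\sca{\de n}{\de a'}$ is finite by \eqref{eq:action}, so it is $0$. Equation \eqref{eq:action} and the injectivity of $M$ give the result.

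\emph{Step 2: tests for $A$.} Let $\xi$ be a generic vector of $A$ and let $\de e$ be a generator. Then $\pol{\de e}{\de t_\xi}$ is the polynomial of $\de h_\xi\ex\de e\in\cond J$, and this polynomial is $s(\de e)\cdot\xi$. For $X$ and $1$ this was computed in Lemma~\ref{lem:probe}. For $\oplus$ and $\otimes$ it follows from the induction hypothesis, with Proposition~\ref{prop:coprod} and Corollary~\ref{cor:closure} respectively. So $\sigma(\de t_\xi)=\xi$, and $\sigma(\cond A^\perp)$ spans $L^{|A|}$.

\emph{Step 3: definition on $\cond A$.} Suppose that $\sum_kr_k\sigma(\de a'_k)=0$ with $r_k\in R$ and $\de a'_k\in\cond A^\perp$. Put $\de n=\sum_kr_k\star\de a'_k$. By \eqref{eq:action} and Step~1, $\sca{\de n}{\de e}=0$ for every generator $\de e$. By Lemma~\ref{lem:linear}, $\sca{\de n}{\de a}=0$ for every $\de a\in\cond A$, which means that $\sum_kr_k\pol{\de a}{\de a'_k}=0$. Hence $\sigma(\de a')\mapsto\pol{\de a}{\de a'}$ extends to a linear form on $L^{|A|}$, unique by Step~2. We let $\sigma(\de a)$ be the vector representing this form. Then (a) holds, and (c) holds by uniqueness.

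\emph{Step 4: tests for $A^\perp$.} If $\xi$ is a generic vector of $X^\perp$, of $\bot$ or of a $\parr$, then $\de t_\xi$ is the generator $\ul x$, $\ul{q_0+q_1}$ or $\de t_{\xi_B}\otimes\de t_{\xi_C}$, and (c) gives (b). Let $\xi$ be a generic vector of $B\with C$ and let $\de e\in\cond B\with\cond C$. Corollary~\ref{cor:closure} and Step~1 give
\[
\pol{\de e}{\de t_\xi}=p_0\,\sigma(\de e|_B)\cdot\xi_B+p_1\,\sigma(\de e|_C)\cdot\xi_C=\sigma(\de e)\cdot\xi .
\]
As the vectors $\sigma(\de e)$ span, $\sigma(\de t_\xi)=\xi$.
\end{proof}

\begin{remark}\label{rem:unit}
The behaviour $\cond U$ is a tensor unit for the full subcategory of interpretations of formulas. Indeed, $\de r_A$ and $[1]\otimes\Fax$ both act as the identity on coordinates, so they are mutually inverse. For $m=1$, the project $\ul\zeta$ has the same measurements as $\zeta[1]$, and $\zeta P\subset P$. In that case $\cond U$ is exactly the unit $\cond I$ of Theorem~\ref{thm:star}.
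\end{remark}

\section{Truth and Completeness}

\subsection{Soundness}

\begin{definition}
As in \cite{additives}, a project is \emph{successful} if it is a wager-free sum of graphs, each of which is a disjoint union of transpositions with all weights $1$. A conduct is \emph{true} if it contains a successful project. More generally, we call a project \emph{rational} if it is wager-free, its coefficients are rational, and its slices are finite graphs with rational weights.
\end{definition}

The generic pole is disjoint from $\KK$, so two rational projects are never orthogonal. In particular a conduct and its orthogonal cannot both be true.

We interpret a proof $\pi$ by a project $\pi^\bullet$. An axiom gives $\Fax$ and the $\parr$ rule changes nothing. If the premises are interpreted by $\de f$ and $\de g$, the rules $\otimes$, $\oplus$, $\with$ and cut give $\de f\otimes\de g$, $\,\de f\up$, $\,\de f\up+\de g\up$ and $\de f\ex\de g$. This is the interpretation of \cite[Section 6]{additives}, up to padding in the $\with$ rule. In addition, the rule for $1$ gives $[1]$, and the rule for $\bot$ with premise $\vdash\Gamma$ gives $\de r_\Gamma\ex\de f$.

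\begin{proposition}\label{prop:sound}
If $\pi$ proves $\vdash\Gamma$, then $\pi^\bullet$ is a rational project in $\cond\Gamma$, and $\sigma(\pi^\bullet)=\vect(\pi)$. If $\pi$ is cut-free and $\Gamma$ is unit-free, then $\pi^\bullet$ is successful.
\end{proposition}

\begin{proof}
We prove membership and the equation by induction on $\pi$. Axioms are covered by Proposition~\ref{prop:coord}(a), the rule for $1$ by (c), and the rule for $\bot$ by Lemma~\ref{lem:scalar}. The $\parr$ rule requires no argument.

For the other rules, note that $\de f$ lies in the interpretation of $\vdash A_1,\dots,A_n,A$ exactly when $\de f\ex(\de a'_1\otimes\dots\otimes\de a'_n)\in\cond A$ for all $\de a'_i\in\cond A_i^\perp$. By (a) and (c), the vector of this execution is the contraction of $\sigma(\de f)$ with the $\sigma(\de a'_i)$, and such contractions determine $\sigma(\de f)$. This reduces each rule to the case of an empty context. Then $\otimes$ and $\oplus$ are given by (c), and cut by (a). For $\with$, the restrictions of $\de b\up+\de c\up$ are paddings of $\de b$ and $\de c$. So this project lies in $\cond B\with\cond C$, and its vector is $(\sigma(\de b),\sigma(\de c))$.

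The slices of $\pi^\bullet$ are graphs of partial injections with all weights $1$, since execution preserves such graphs. Its coefficients are integers, and it is wager-free because $\cond\Gamma$ is proper. Without cuts and units, it is a sum of disjoint unions of faxes.
\end{proof}

\subsection{Full Completeness}

\begin{theorem}[Full completeness]\label{thm:full}
Let $m$ be regular. Take the generic pole and the interpretation of Definition~\ref{def:interp}. Let $\vdash\Gamma$ be a sequent of MALL without additive units. Then every rational project in $\cond\Gamma$, and in particular every successful one, is observationally equivalent to $\pi^\bullet$ for some cut-free proof $\pi$ of $\vdash\Gamma$.
\end{theorem}

\begin{proof}
Let $\de f\in\cond\Gamma$ be rational and put $\Theta=\sigma(\de f)\in L^{|\Gamma|}$. Choose a generic vector $\xi$ of $\Gamma$ avoiding the indeterminates on which $\Theta$ depends. By Proposition~\ref{prop:coord},
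\[
F=\Theta\cdot\xi=\pol{\de f}{\de t_\xi}\in\Pi.
\]
By Lemma~\ref{lem:probe} and the definition of $\KK$, the number $M(F)=\sca{\de f}{\de t_\xi}$ is a polynomial over $\KK$ in the indeterminates of $\xi$ alone. So $F$ involves no other indeterminate. By (G), each entry of $\Theta$ is then a coefficient of $F$, hence a natural number. Theorem~\ref{thm:seq} provides a cut-free proof $\pi$ with $\Theta=\vect(\pi)$. By Proposition~\ref{prop:sound}, $\sigma(\de f)=\sigma(\pi^\bullet)$, that is, $\de f\cong\pi^\bullet$.
\end{proof}

It remains to see which proofs are identified. A \emph{slice} of a cut-free proof of a unit-free sequent is obtained by keeping one premise of each $\with$ rule. Its axioms form a \emph{linking}, a set of disjoint pairs of leaves of the sequent. The set of all these linkings is the \emph{proof net} of Hughes and van Glabbeek \cite{HvG}. Two cut-free proofs have the same proof net if and only if they are related by a sequence of rule commutations \cite[Theorem 1]{vGH}.

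\begin{theorem}[Faithfulness]\label{thm:faithful}
In the setting of Theorem~\ref{thm:full}, let $\Gamma$ be unit-free. Then $\pi\mapsto\pi^\bullet$ induces a bijection between the cut-free proofs of $\vdash\Gamma$ modulo rule commutation and the successful projects of $\cond\Gamma$ modulo observational equivalence. In particular, $\cond\Gamma$ is true if and only if $\vdash\Gamma$ is provable.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sound} and Theorem~\ref{thm:full}, it suffices to show that $\vect(\pi)$ and the proof net of $\pi$ determine each other. A point of $|\Gamma|$ selects a set of leaves and gives each of them a value in $\{0,1\}$. For a linking $\ell$, let $\chi_\ell$ be the indicator vector of the points which select the leaves of $\ell$ and give equal values to linked leaves. By induction on $\pi$, distinct slices have distinct sets of leaves, and $\vect(\pi)$ is the sum of the $\chi_\ell$ over the linkings of $\pi$. So the net determines $\vect(\pi)$, and $\vect(\pi)$ determines each $\chi_\ell$. Finally, two leaves of $\ell$ are linked exactly when they have equal values throughout the support of $\chi_\ell$.
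\end{proof}

\section{The Limits of Completeness}\label{sec:limits}

We return to an arbitrary map $m$, and variables are now interpreted by arbitrary behaviours. A full behaviour is true, since it contains $\de 0$.

\subsection{The Usual Pole}

\begin{proposition}\label{prop:gustave}
Let $S=(X\oplus Y)\with Z$ and $D=(X\otimes Y\otimes Z)\oplus(X\otimes X\otimes X)\oplus(Y\otimes Y\otimes Y)$. The sequent $\vdash S^\perp,S^\perp,S^\perp,D$ is not provable. For $P=\RR\setminus\{0\}$, it is true for every $m$ and all behaviours $\cond X,\cond Y,\cond Z$.
\end{proposition}

\begin{proof}
A slice of a cut-free proof selects one literal in each copy of $S^\perp$. The resulting word must be $XXX$, $YYY$ or a permutation of $XYZ$. As $ZZZ$ is excluded, the proof contains a $\with$ rule. Choose one with no $\with$ rule above it. Its context contains no formula $X^\perp\with Y^\perp$, and each copy of $S^\perp$ in its context is resolved to $Z^\perp$ above both premises. So two slices which differ only at this rule give words which differ in exactly one letter. No two of the allowed words do, hence there is no proof.

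Suppose now that $\cond X,\cond Y,\cond Z$ are proper. Call a project \emph{null} for $\cond A$ if its measurement against every element of $\cond A^\perp$ is $0$. Let $\de s\in\cond S$, so that $\de s|_Z\in\cond Z$. For $\de x'\in\cond X^\perp$, $\de y'\in\cond Y^\perp$ and $\lambda\neq0$, the project $\de x'\up+\lambda\de y'\up$ lies in $(\cond X\oplus\cond Y)^\perp$. Hence
\[
\sca{\de s|_X}{\de x'}+\lambda\sca{\de s|_Y}{\de y'}\neq0,\infty\qquad(\lambda\neq0),
\]
and exactly one of the two measurements is $0$. Since $\de x'$ and $\de y'$ vary independently, either $\de s|_X\in\cond X$ and $\de s|_Y$ is null, or $\de s|_Y\in\cond Y$ and $\de s|_X$ is null.

Let $W=W_1W_2W_3$ be one of the five words $XYZ$, $ZXY$, $YZX$, $XXX$, $YYY$. Let $\de g_W$ consist of three faxes, which join the literal $W_i$ in the $i$-th copy of $S$ to the leaves of the matching summand of $D$. For $\de s_i\in\cond S$ and $\de d'\in\cond D^\perp$, we have, up to the order of the factors,
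\[
\sca{\de g_W}{\de s_1\otimes\de s_2\otimes\de s_3\otimes\de d'}
=\sca{(\de s_1|_{W_1}\otimes\de s_2|_{W_2}\otimes\de s_3|_{W_3})\up}{\de d'}.
\]
This lies in $P$ if no factor is null. Otherwise it is $0$. To see this, replace each null factor $\de n_i$ by $\de a_i+\lambda_i\de n_i$, with $\de a_i$ in the corresponding behaviour. We obtain a multi-affine function of the $\lambda_i$ with values in $P$. It is constant by \eqref{eq:line}, and our number is its top coefficient.

Reading $Z$ as a wild card, each of the eight words in $\{X,Y\}^3$ matches exactly one of the five words $W$. So exactly one $W$ has no null factor, and the successful project $\sum_W\de g_W$ belongs to the interpretation of the sequent.

The improper cases remain. If $\cond Z$ is empty, so is $\cond S$, and the sequent is interpreted by a full behaviour. If $\cond X$ is empty, then $\de s|_Y\in\cond Y$ for all $\de s\in\cond S$, and $\de g_{YYY}$ works. The case of $\cond Y$ is symmetric. If none of the three is empty and one is full, then $\cond D$ is full, and so is the interpretation of the sequent.
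\end{proof}

\subsection{Units and Measures}

\begin{proposition}\label{prop:top}
Let $\top$ be interpreted by a full behaviour, as in \cite{additives}. The unprovable formula $(X\otimes\top)\oplus(X^\perp\otimes\top)$ is true for every $m$, every pole and every behaviour $\cond X$.
\end{proposition}

\begin{proof}
A cut-free proof would contain a proof of $\vdash X$ or of $\vdash X^\perp$. On the other hand, one of $\cond X$ and $\cond X^\perp$ is non-empty. So the interpretation of the formula contains a project of infinite wager, and it is full.
\end{proof}

The two cut-free proofs of $\vdash\bot\otimes\bot,1,1$ are not related by rule commutations, but they have the same vector. So Theorem~\ref{thm:faithful} does not extend to multiplicative units. With the unit of Theorem~\ref{thm:star}, no choice of parameters separates these two proofs.

\begin{proposition}\label{prop:twist}
For every $m$ and every pole, the symmetry of $\cond I^\perp\otimes\cond I^\perp$ is the identity.
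\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linear}, a real linear relation between the numbers $\sca{\de u}{[1]}$, for $\de u\in\cond I^\perp$, also holds between the numbers $\sca{\de u}{\de k}$ for any $\de k\in\cond I$. Let $\de f\in(\cond I^\perp\otimes\cond I^\perp)^\perp$. Executing $\de f$ with one argument gives an element of $\cond I$. So $\sca{\de f}{\de u\otimes\de v}$ is a constant multiple of $\sca{\de u}{[1]}\sca{\de v}{[1]}$, and it is symmetric in $\de u$ and $\de v$. We conclude by Lemma~\ref{lem:linear}.
\end{proof}

\begin{remark}
Some hypothesis on $m$ is needed for completeness. Suppose that $m$ only takes the values $0$ and $\infty$, as in the nilpotency model of \cite{additives}. If $\cond X$ is proper, its elements have measurement $0$ against those of $\cond X^\perp$. Then $0\in P$ and $\de 0\in\cond X$. If $\cond X$ is not proper, then $\cond X$ or $\cond X^\perp$ is full. In both cases a literal is true.
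\end{remark}

\section{Conclusion}

\subsection{Results}

For every choice of parameters, the behaviours of Interaction Graphs are a categorical model of the whole of MALL. Which sequents they make true depends on the pole. The usual pole always validates an unprovable sequent. For every regular measure, including Girard's determinant, the generic pole makes the converse of Seiller's soundness theorem hold: on unit-free sequents, successful projects modulo observational equivalence are exactly proof nets. Fullness holds for the larger class of rational projects and with multiplicative units, and it cannot be extended to the additive units.

\subsection{Perspectives}

We have not characterised the maps $m$ for which a fully complete pole exists. Regularity is used only in Lemma~\ref{lem:bouquet}, so any substitute for that lemma would extend Theorem~\ref{thm:full}. It would also be interesting to know whether rigidity holds for the graphings used in \cite{exponentials}, as a first step towards completeness with exponentials.

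\end{document}
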